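# Christoffel–Darboux kernels and outliers without a ratio-asymptotics hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beckermann, Putinar, Saff and Stylianopoulos found the exterior asymptotics of the Christoffel–Darboux kernel, and of its perturbation by point masses, assuming that the orthogonal polynomials have ratio asymptotics. We remove this assumption in two ways. On an arbitrary planar continuum, their formulas hold along a set of degrees of density one for every regular measure, and we characterize all measures for which this happens. If the boundary is Ahlfors regular and the measure has almost everywhere positive density on it, the formulas hold along the full sequence. The second result extends Rakhmanov's theorem to all Ahlfors-regular Jordan curves and arcs.

## 1. Introduction

Let $\mu$ be a finite positive measure with compact, infinite support in $\mathbb C$. Let $p_n=\gamma_nz^n+\cdots$, $\gamma_n>0$, be its orthonormal polynomials. Put $a_n=\gamma_n/\gamma_{n+1}$ and
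$$
K_n(z,w)=\sum_{j\le n}p_j(z)\overline{p_j(w)},\qquad K_n(z)=K_n(z,z),\qquad C_n(z,w)=\frac{K_n(z,w)}{\sqrt{K_n(z)K_n(w)}} .
$$
A superscript indicates a measure other than $\mu$.

### Known results

The main asymptotic theorem of [BPSS] (Theorem 5.1 with Corollary 5.4) is the following. Let $\Omega$ be a subdomain of the unbounded component of $\mathbb C\setminus\operatorname{supp}\mu$. *Assume* that
$$
p_n/p_{n+1}\to g \tag{R}
$$
for a zero-free analytic function $g$. Then
$$
C_n(z,w)\frac{|p_n(z)|}{p_n(z)}\frac{p_n(w)}{|p_n(w)|}\to\frac{\sqrt{(1-|g(z)|^2)(1-|g(w)|^2)}}{1-g(z)\overline{g(w)}} . \tag{C}
$$
Moreover, for every $\sigma=\sum_{j=1}^\ell t_j\delta_{z_j}$ with $t_j>0$, $z_j\in\Omega$ and distinct $g(z_j)$,
$$
\frac{K_n^{\mu+\sigma}(z)}{K_n(z)}\to\prod_{j=1}^\ell\left|\frac{g(z)-g(z_j)}{1-g(z)\overline{g(z_j)}}\right|^2 . \tag{O}
$$
All three limits are locally uniform in $\Omega$. The determinant formula in that theorem is a direct consequence of (C).

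Hypothesis (R) is hard to verify. To my knowledge, the best sufficient conditions are these.

* **Almost everywhere positive weights.** (R) holds on a circle or segment, by Rakhmanov [Ra], and on a circular arc [BL]. Denisov [De] and Remling [Re] extended the theory on the real line. I know of no version for general curves, even analytic ones.
* **Strong asymptotics.** On smooth curves, (R) follows under Szegő's condition [Wi, BEZ]. For area measure it follows on quasidisks with a decay condition on the Grunsky matrix [BS]. This is the input used in [BPSS].
* **Regular measures.** These are defined by $\gamma_n^{1/n}\to1/\operatorname{cap}(\operatorname{supp}\mu)$ [ST]. For them, (R) holds along a set of density one on a segment or disk, by Simon [Si1] and Simanek [Sk]. Simanek also treats multi-step ratios on lemniscates, and notes that his method does not give (R) on general regions [Sk, §4].

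### New results

Let $S\supset\operatorname{supp}\mu$ be a compact connected set with connected complement $\Omega=\mathbb C\setminus S$. Let $g$ be the conformal map of $\Omega\cup\{\infty\}$ onto $\mathbb D$ with $g(z)=\operatorname{cap}(S)/z+O(z^{-2})$.

**Theorem A.** *With no assumption on $\partial S$, the following are equivalent.*

**(a)** *There is a set $\mathcal N\subset\mathbb N$ of density one such that*
$$
\liminf_{N\to\infty}\frac1N\sum_{n\in\mathcal N,\ n\le N}\log\frac{a_n}{\operatorname{cap}S}\ge0 .
$$
**(b)** *(R) holds along a set of density one.*

**(c)** *(C) holds along a set of density one.*

**(d)** *There is a set of density one along which (O) holds for every $\sigma$.*

*In particular, (b)–(d) hold for every regular measure whose support has polynomial hull $S$.*

For the last assertion, take $\mathcal N=\mathbb N$ in (a). It covers area measure on every bounded domain, the equilibrium measure of every continuum, and many purely atomic measures.

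Call $\Gamma=\partial S$ *Ahlfors regular* if $\mathcal H^1(\Gamma\cap B(x,r))\le Cr$ for all $x$ and $r$, where $\mathcal H^1$ is length. Lipschitz curves and arcs, piecewise smooth curves with cusps, and finite trees of smooth arcs are examples.

**Theorem B.** *Let $\Gamma$ be Ahlfors regular. Suppose that $\mu=\mu'\,\mathcal H^1|_\Gamma+\mu_s$, where $\mu'>0$ almost everywhere on $\Gamma$ and $\mu_s\perp\mathcal H^1|_\Gamma$. Then (R), (C) and (O) hold along the full sequence.*

The measure $\mu_s$ is arbitrary and may charge the interior of $S$. No Szegő condition is imposed.

The exceptional set in Theorem A cannot be removed. The measure on the unit circle with Verblunsky coefficients $1/2$ at the indices $2^j$ and $0$ elsewhere is regular, and has $a_{2^j}=\sqrt3/2$ [Sk]. By §4.4, (O) and hence (C) fail for it along $n=2^j+1$.

The proof of Theorem A is inspired by Kotani's averaging argument [Ko], and that of Theorem B by Remling's reflectionless limits [Re]. Those arguments use second-order equations, which are unavailable here. We work directly with Cauchy transforms.

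## 2. From ratios to kernels

We first extend the theorem of [BPSS] to subsequences. In this section only, $\Omega$ and $g$ are as general as in that theorem.

**Proposition 1.** *Let $\mathcal N$ be infinite. Suppose that $p_{n-j}/p_{n-j+1}\to g$ locally uniformly along $\mathcal N$ for every $j\ge1$. Then (C) holds along $\mathcal N$. Also, (C) along $\mathcal N$ implies (O) along $\mathcal N$.*

*Proof.* Fix $z_0\in\Omega$. By Runge's theorem there is a polynomial $Q$, of degree $s$ say, with $|Q|\le1$ on $\operatorname{supp}\mu$ and $|Q|\ge2$ near $z_0$. We have
$$
K_n(z)=\max\{|P(z)|^2:\deg P\le n,\ \|P\|_{L^2(\mu)}\le1\}. \tag{1}
$$
Multiplying $P$ by $Q$ gives $K_{n+s}\ge4K_n$ near $z_0$. Hence, near $z_0$ and for large $n\in\mathcal N$,
$$
K_n\le\tfrac43\sum_{j<s}|p_{n-j}|^2\le C|p_n|^2,\qquad K_{n-j}\le C\,4^{-\lfloor j/s\rfloor}|p_n|^2 .
$$
So $(p_{n-j}/p_n)_{j\ge0}\to(g^j)_{j\ge0}$ in $\ell^2$, locally uniformly, where $p_i=0$ for $i<0$. This gives $|g|<1$ and (C).

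For (O) we use the identity [BPSS, Theorem 4.2]
$$
K_n^{\mu+\sigma}(z)/K_n(z)=1-b\,(D+M)^{-1}b^*, \tag{2}
$$
where $b=(C_n(z,z_j))_j$, $M=(C_n(z_i,z_j))_{i,j}$ and $D=\operatorname{diag}\big(1/(t_jK_n(z_j))\big)\to0$. The unimodular factors in (C) cancel in (2). So (2) tends to a Schur complement of the limit kernel. By Cauchy's determinant formula, this is the right side of (O). ∎

## 3. Cauchy transforms

From now on $S$, $\Omega$ and $g$ are as in Theorem A. After a dilation, $\operatorname{cap}S=1$. Put
$$
\psi=g^{-1},\qquad r_0=\max_{\zeta\in S}|\zeta|,\qquad d(z)=\operatorname{dist}(z,S).
$$
Then $\psi(u)=1/u+O(1)$ and $0<a_n=\langle zp_n,p_{n+1}\rangle\le r_0$. Let $m$ be normalized length on $\mathbb T=\partial\mathbb D$, and let $\mathcal P_n$ be the polynomials of degree at most $n$. Values on $\mathbb T$ are nontangential limits.

For a complex measure $\nu$ on $S$, define
$$
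\mathcal C\nu(z)=\int\frac{d\nu(\zeta)}{z-\zeta},\qquad T\nu(u)=-u\psi'(u)\,\mathcal C\nu(\psi(u)).
$$
The function $T\nu$ is analytic in $\mathbb D$. Weak-\* convergence of measures implies locally uniform convergence of their transforms. Cauchy's formula gives, for polynomials $P$ and $0<r<1$,
$$
\int P\,d\nu=\int_{\mathbb T}P(\psi(r\xi))\,T\nu(r\xi)\,dm(\xi). \tag{3}
$$
If $T\nu$ belongs to the Hardy space $H^1$, we may let $r\to1$.

Put $q_n=\mathcal C(\overline{p_n}\,\mu)=\gamma_n^{-1}z^{-n-1}+\cdots$ and $\nu_{n,k}=p_n\overline{p_{n+k}}\,\mu$. Note that $\|\nu_{n,k}\|\le1$. The polynomial $(p_n(z)-p_n(\zeta))/(z-\zeta)$ has degree $n-1$ in $\zeta$, with leading coefficient $\gamma_n$. Orthogonality therefore gives the familiar identities (compare [Sk])
$$
p_nq_{n+k}=\mathcal C\nu_{n,k}\quad(k\ge0),\qquad p_{n+1}q_n=\mathcal C\,\overline{\nu_{n,1}}+1/a_n . \tag{4}
$$
Consequently,
$$
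T\nu_{n,k}(u)=\frac{\gamma_n}{\gamma_{n+k}}u^k+O(u^{k+1}),\qquad
\frac{p_n}{p_{n+1}}\circ\psi=\frac{T\nu_{n,k+1}}{T\nu_{n+1,k}} . \tag{5}
$$
Our aim is to show that $T\nu_{n,k}\to u^k$. For $z\in\Omega$, define
$$
L_n(z)=\sum_{j\ge n}|q_j(z)|^2,\qquad \rho(z)=\min_{c\in\mathbb C}\max_{\zeta\in S}\Big|\frac1{z-\zeta}-c\Big|\le\frac1{d(z)} .
$$

**Lemma 2.** *For $z,w\in\Omega$ and $n\ge1$:*

1. $(|z|+r_0)^{-2}\le K_n(z)L_n(z)\le d(z)^{-2}$.
2. $K_n(z)L_{n+1}(z)\le\rho(z)^2$.
3. $1-|C_n(z,w)|^2\le|z-w|^2/d(w)^2$.
4. *If $|z|\ge2r_0$, then $K_{n-1}(z)\le K_n(z)/4$.*
5. *If $|z|>r_0$, then $\big|\sum_{j<n}p_j(z)q_j(z)-p_n'(z)/p_n(z)\big|\le2/(|z|-r_0)$.*

*Proof.* Let $f(\zeta)=1/(z-\zeta)$, so that $q_j(z)=\langle f,p_j\rangle$.

1. By Runge's theorem, $f$ lies in the closure of the polynomials. Hence
$$
L_n(z)=\operatorname{dist}(f,\mathcal P_{n-1})^2=\min\{\|fP\|^2:P\in\mathcal P_n,\ P(z)=1\}.
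$$
Without the factor $f$, the minimum is $1/K_n(z)$.

2. By (4), $\langle(f-c)K_n(\cdot,z),p_j\rangle=K_n(z)q_j(z)$ for $j>n$. Apply Bessel's inequality.

3. With the extra constraint $P(w)=0$, the maximum in (1) is $K_n(z)(1-|C_n(z,w)|^2)$. Write $P=(\zeta-w)Q$ and note that $\|Q\|\le1/d(w)$.

4. Multiply the extremal polynomial for $K_{n-1}(z)$ by $\zeta/r_0$.

5. This is a form of [Si2, Proposition 2.3]. Let $A$ and $H$ be the compressions to $\mathcal P_{n-1}$ of multiplication by $f$ and by $\zeta$. Then $A(z-H)$ is the identity on $\mathcal P_{n-2}$. So $A-(z-H)^{-1}$ has rank at most one, and its norm is at most $2/(|z|-r_0)$. Take traces, using $\det(z-H)=p_n(z)/\gamma_n$. ∎

## 4. Proof of Theorem A

### 4.1 Averages

Assume (a), and write $\operatorname{Av}_Nc_n=N^{-1}\sum_{n\in\mathcal N,\,n\le N}c_n$. The set $\mathcal N\cap[1,N]$ is a union of $o(N)$ intervals of integers. Hence
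$$
|\operatorname{Av}_N(c_{n+1}-c_n)|\le o(1)\,\sup_n|c_n| . \tag{6}
$$
Put
$$
x_n=\log\frac{K_{n+1}}{K_n}\ge0,\qquad y_n=\log\frac{L_n}{L_{n+1}}\ge0,\qquad G=2\log\frac1{|g|}.
$$

**Lemma 3.** *In $\Omega$, $\operatorname{Av}_Nx_n\to G$ and $\operatorname{Av}_Ny_n\to G$. In $\mathbb D$, $N^{-1}\sum_{n\le N}T\nu_{n,0}\to1$.*

*Proof.* Let $U_N=\operatorname{Av}_Nx_n\ge0$. On the disk $|z-w|<d(w)/2$, Lemma 2(3) shows that $\log K_n(z)$ is within $\log\frac43$ of the harmonic function $\log\big(|K_n(z,w)|^2/K_n(w)\big)$. By (6), $U_N$ is uniformly within $o(1)$ of a harmonic function on this disk.

Likewise, Lemma 2(4) gives $U_N=V_N+o(1)$ uniformly on $|z|\ge2r_0$, where $V_N=\operatorname{Av}_N\log|p_{n+1}/p_n|^2$. The function $V_N-2(\operatorname{Av}_N1)\log|z|$ is harmonic there, including at infinity, where it equals $-2\operatorname{Av}_N\log a_n$. By (a), the mean of $U_N-G$ over $|z|=3r_0$ has upper limit at most $0$.

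By Harnack's inequality along chains of such disks, the $U_N$ are locally bounded. So every subsequence has a further subsequence converging locally uniformly to a harmonic function $U\ge0$. The maximum principle on $|z|\ge3r_0$ shows that $U-G$ is bounded near infinity, hence harmonic there. Since $G\to0$ at $\partial S$, the minimum principle gives $U\ge G$. The mean over $|z|=3r_0$ then forces $U=G$.

Thus $U_N\to G$ locally uniformly. Since $x_n-y_n=\log(K_{n+1}L_{n+1})-\log(K_nL_n)$, Lemma 2(1) and (6) give $\operatorname{Av}_Ny_n\to G$.

Differentiate $V_N\to G$, and use Lemma 2(5) and (6). This gives $\operatorname{Av}_Np_nq_n\to-g'/g$ for $|z|>2r_0$, that is, $\operatorname{Av}_NT\nu_{n,0}\to1$ near $0$. The functions $T\nu_{n,0}$ are locally uniformly bounded. So the indices outside $\mathcal N$ are negligible, and Vitali's theorem finishes the proof. ∎

Since $1-e^{-t}\le t$, we have $|p_n|^2\le K_nx_{n-1}$ and $|q_n|^2\le L_ny_n$. Therefore
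$$
|p_nq_{n+k}|\le\sqrt{K_nL_{n+k}}\;\frac{x_{n-1}+y_{n+k}}2 .
$$
Use this when $n-1$ and $n+k$ belong to $\mathcal N$. For the remaining $o(N)$ indices, use $|p_nq_{n+k}|\le1/d$, which follows from (4). Put
$$
\Lambda(u)=2(1-|u|)\,|\psi'(u)| .
$$
Lemmas 2 and 3, together with $|u|\log(1/|u|)\le1-|u|$, give for $0<|u|<1$
$$
\limsup_{N\to\infty}\frac1N\sum_{n\le N}|T\nu_{n,k}(u)|\le
\begin{cases}\Lambda(u)/d(\psi(u)),&k=0,\\ \Lambda(u)\,\rho(\psi(u)),&k\ge1.\end{cases} \tag{7}
$$
By Koebe's quarter theorem, both bounds are at most $8$ for $|u|\ge1/2$. We shall improve $8$ to $1$ on the boundary.

### 4.2 Two kinds of boundary points

Let $\mathcal A$ be the set of $\xi\in\mathbb T$ at which $\psi'$ has a finite, nonzero nontangential limit.

**Lemma 4.** *If $\xi\in\mathcal A$, then $\limsup_{r\to1}\Lambda(r\xi)\rho(\psi(r\xi))\le1$.*

*Proof.* Put $x=\psi(\xi)$, $v=-\xi\psi'(\xi)$, $\varepsilon=1-r$ and $z=\psi(r\xi)$. The maps
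$$
s\mapsto\frac{\psi(\xi(1-\varepsilon s))-x}{\varepsilon v}
$$
tend to the identity locally uniformly in $\operatorname{Re}s>0$. By Hurwitz's theorem, their images eventually contain any given compact subset of that half-plane. Also $z-x\sim\varepsilon v$.

Hence, as $r\to1$, all limit points of $s=(\zeta-x)/(z-x)$ with $\zeta\in S$ lie in $\{\operatorname{Re}s\le0\}\cup\{\infty\}$. On this set $|(1+s)/(1-s)|\le1$. The lemma follows from $\Lambda(r\xi)\sim2|z-x|$ and the identity
$$
2(z-x)\Big(\frac1{z-\zeta}-\frac1{2(z-x)}\Big)=\frac{1+s}{1-s}. \qquad ∎
$$

For the other boundary points we use three classical theorems.

**(F1)** (Makarov, Pommerenke; [Po1], [GM, Ch. VI].) There is a Borel set $X\subset\partial S$ with $\mathcal H^1(X)=0$ such that $\psi(\xi)\in X$ for almost every $\xi\notin\mathcal A$.

**(F2)** (Beurling; see [BCGJ], [GM].) Harmonic measures $\omega_1,\omega_2$ of two disjoint simply connected domains satisfy $\omega_1(B)\omega_2(B)\le Cr^2$ for every disk $B$ of radius $r$. The constant depends on the domains and the poles.

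**(F3)** (E. Bishop; [Bi], [GW].) Let $\lambda=\sum_j2^{-j}\omega_j$, where the $\omega_j$ are harmonic measures of the components of the interior of $S$. Every measure on $\partial S$ that annihilates all polynomials is absolutely continuous with respect to $\lambda$. Here $\lambda=0$ if the interior is empty.

In (F2), the measure $\min(\omega_1,\omega_2)$ gives mass $O(r)$ to disks of radius $r$, so it vanishes on $X$. Thus *harmonic measures of disjoint simply connected domains are mutually singular on $X$.*

Let $\omega=\psi_*m$ be the harmonic measure of $\Omega$ at infinity. Write $d\nu/d\omega$ for the density of the absolutely continuous part of $\nu$.

**Lemma 5.** *If $\nu$ is a complex measure on $S$ with $T\nu\in H^1$, then $T\nu=\frac{d\nu}{d\omega}\circ\psi$ almost everywhere on $\mathbb T\setminus\mathcal A$.*

*Proof.* The components of the interior of $S$ are simply connected and disjoint from $\Omega$. After removing an $\omega$-null set from $X$, we may therefore assume that $\lambda(X)=0$ and that $\nu|_X=\frac{d\nu}{d\omega}\,\omega|_X$.

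Sweep the part of $\nu$ in the interior of $S$ onto $\partial S$ by harmonic measure. This changes neither $\nu|_X$ nor the integrals of polynomials. By (3) and (F3), the measures $\nu$ and $\psi_*(T\nu\cdot m)$ agree on $X$. So the integrable function
$$
f=\Big(T\nu-\frac{d\nu}{d\omega}\circ\psi\Big)\mathbf 1_{\psi^{-1}(X)}
$$
satisfies $\psi_*(fm)=0$.

Split $\mathbb T$, up to endpoints, into two open arcs $I_1,I_2$. The domains $\psi(\{r\xi:\frac12<r<1,\ \xi\in I_i\})$ are disjoint and simply connected. By conformal invariance, $\psi_*(m|_{I_i})$ is absolutely continuous with respect to the harmonic measure of the $i$-th domain.

The two measures $\psi_*(f\mathbf 1_{I_i}m)$ are carried by $X$, so they are mutually singular. Their sum is zero, so both vanish. Thus $\int_{I_1}f\,dm=0$ for every arc $I_1$, and $f=0$ almost everywhere. ∎

### 4.3 (a) implies (b)

Fix $k\in\{1,2\}$. Let $\mathcal M$ be the set of pairs $(\nu,\tau)$ of measures on $S$ such that $\tau$ is a probability measure and $|\nu|\le\tau$. It is compact and metrizable in the weak-\* topology, and it contains the pairs
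$$
\big(\nu_{n,k},\ \tfrac12(\nu_{n,0}+\nu_{n+k,0})\big).
$$
Let $\mathbb P$ be any weak limit point of the empirical distributions of the first $N$ of these pairs, and let $\mathbb E$ be its expectation.

**Step 1: $\mathbb E\|T\nu\|_{H^1}\le1$.** By Lemma 3 and (7), for $1/2\le|u|<1$,
$$
\mathbb E\,T\tau(u)=1,\qquad \mathbb E|T\tau(u)|\le8,\qquad \mathbb E|T\nu(u)|\le\Lambda(u)\rho(\psi(u))\le8 .
$$
Integral means increase with the radius, so $\mathbb E\|T\tau\|_{H^1}\le8$ and $\mathbb E\|T\nu\|_{H^1}\le8$. In particular, both functions lie in $H^1$ almost surely. By dominated convergence, $T\tau(r\xi)\to T\tau(\xi)$ in $L^1(\mathbb P\times m)$. Hence $\mathbb E\,T\tau(\xi)=1$ for almost every $\xi$.

For almost every $\xi\in\mathcal A$, Fatou's lemma and Lemma 4 give $\mathbb E|T\nu(\xi)|\le1$. For almost every $\xi\notin\mathcal A$, Lemma 5 and $|\nu|\le\tau$ give $\mathbb E|T\nu(\xi)|\le\mathbb E\,T\tau(\xi)=1$. Now integrate in $\xi$.

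**Step 2: $T\nu=u^k$ almost surely.** By (5), almost surely $T\nu=cu^k+O(u^{k+1})$ with $c\ge0$. The coefficient $c$ is continuous on $\mathcal M$, and at the $n$-th pair it equals $c_n=a_n\cdots a_{n+k-1}$.

The set $\mathcal N'=\{n:n,\dots,n+k-1\in\mathcal N\}$ has density one. Since $\log a_n$ is bounded above, deleting $o(N)$ terms from the sum in (a) preserves that inequality. So
$$
\liminf_{N\to\infty}\frac1N\sum_{n\in\mathcal N',\,n\le N}\log c_n\ge0 .
$$
Let $\varphi(t)=\min(1,t-1-\log t)$, with $\varphi(0)=1$. This function is continuous and nonnegative, and vanishes only at $1$. Averaging $c_n\ge1+\varphi(c_n)+\log c_n$ over $\mathcal N'$ gives
$$
1+\mathbb E\varphi(c)\le\mathbb Ec\le\mathbb E\|T\nu\|_{H^1}\le1 .
$$
Thus $c=1=\|T\nu\|_{H^1}$ almost surely. The $H^1$ function $u^{-k}T\nu$ then has mean and norm both equal to $1$. So it is nonnegative on $\mathbb T$, and hence equals $1$.

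**Step 3.** Let $\delta$ be a bounded metric for locally uniform convergence in $\mathbb D$. Since $\mathbb P$ was arbitrary, $N^{-1}\sum_{n\le N}\delta(T\nu_{n,k},u^k)\to0$.

A bounded nonnegative sequence with Cesàro limit zero tends to zero along a set of density one (the Koopman–von Neumann lemma). So $T\nu_{n,2}\to u^2$ and $T\nu_{n+1,1}\to u$ along one such set. By (5), (R) holds along it.

### 4.4 The remaining implications

**(b) ⇒ (c) ⇒ (d).** Let (R) hold along a set $\mathcal N$ of density one. Apply the Koopman–von Neumann lemma to $\sum_{j\ge1}2^{-j}\mathbf 1_{\{n-j\notin\mathcal N\}}$. We get a set of density one along which, for each fixed $j$, eventually $n-j\in\mathcal N$. Proposition 1 gives both implications.

**(d) ⇒ (a).** We show that (O) along any infinite set $\mathcal N$ forces $a_{n-1}\to1$ along $\mathcal N$. By (2) with one point mass at $-z$, we have for large $|z|$
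$$
1-|C_n(z,-z)|^2\ \to\ \left|\frac{g(z)-g(-z)}{1-g(z)\overline{g(-z)}}\right|^2=\frac4{|z|^2}+O(|z|^{-3}).
$$
By Lemma 2(4), the $\ell^2$-valued function $v_n=(p_{n-j}/p_n)_{j\ge1}$ is analytic and bounded by $1$ on $|z|\ge2r_0$. Cauchy's estimates give $v_n(z)=(a_{n-1}/z,0,0,\dots)+O(|z|^{-2})$, uniformly in $n$.

Now $|C_n(z,-z)|$ is the cosine of the angle between the complex lines spanned by $(1,v_n(z))$ and $(1,v_n(-z))$. Hence, uniformly in $n$,
$$
1-|C_n(z,-z)|^2=\|v_n(z)-v_n(-z)\|^2+O(|z|^{-4})=\frac{4a_{n-1}^2}{|z|^2}+O(|z|^{-3}).
$$
Let $n\to\infty$ in $\mathcal N$, and then $z\to\infty$. This gives $a_{n-1}\to1$. If $\mathcal N$ has density one, (a) holds for the set $\mathcal N-1$. Theorem A is proved. ∎

## 5. Proof of Theorem B

We use the following standard results. Here $N^+$ denotes the Smirnov class. Recall that a function in $N^+$ with boundary values in $L^p$ belongs to $H^p$.

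**(F4)** ([Po2, Ch. 10], [Po3, Chs. 2, 6].) Since $\mathcal H^1(\Gamma)<\infty$, the map $\psi$ extends continuously to $\mathbb T$ and $u^2\psi'\in H^1$. The function $\psi(e^{it})$ is absolutely continuous, with derivative $ie^{it}\psi'(e^{it})\ne0$ almost everywhere. All but countably many points of $\Gamma$ have at most two preimages. In particular, for $f\ge0$,
$$
2\pi\int_{\mathbb T}(f\circ\psi)|\psi'|\,dm\le2\int_\Gamma f\,d\mathcal H^1 .
$$

**(F5)** (David [Da]; for the weak-type form see [To, Ch. 2].) Since $\Gamma$ is Ahlfors regular, every finitely supported measure $\nu$ on $\mathbb C$ satisfies $\mathcal H^1\{x\in\Gamma:|\mathcal C\nu(x)|>t\}\le C\|\nu\|/t$.

**(F6)** (Calderón; Coifman, McIntosh and Meyer [CMM].) Let $\eta(t)=c\,(t+\theta(t))$, where $c\neq0$ and $\theta:\mathbb R\to\mathbb C$ is $\varepsilon$-Lipschitz with $\varepsilon$ small. For $\phi\in L^2(\mathbb R)$, the limit
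$$
\Pi_\eta\phi(t)=\lim_{z\to\eta(t)}\frac{\eta'(t)}{2\pi i}\int\frac{\phi(s)\,ds}{\eta(s)-z},
$$
taken nontangentially from the left of the curve, exists almost everywhere. Moreover $\|\Pi_\eta-\Pi\|\le C_0\varepsilon$. Here $\Pi$ is the orthogonal projection of $L^2(\mathbb R)$ onto the Hardy space of the upper half-plane, and $C_0$ is absolute.

**(F7)** (Khinchin–Ostrowski [Pr].) Let a bounded sequence in $H^{1/2}$ converge locally uniformly to $F$, and let its boundary values converge in measure on $E\subset\mathbb T$. Then their limit equals $F$ almost everywhere on $E$.

**(F8)** (Subsequence splitting [AK, §5.2].) A bounded sequence in $L^1(\mathbb T)$ has a subsequence $\beta_n$, and sets $Z_n$ with $m(Z_n)\to0$, such that $\beta_n\mathbf 1_{\mathbb T\setminus Z_n}$ is uniformly integrable and weakly convergent.

Let $\Theta\in H^{1/2}$ be the outer function with $|\Theta|=|\psi'|^2$ on $\mathbb T$.

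**Lemma 6.** *Every complex measure $\nu$ on $S$ satisfies $\|\Theta\cdot(\mathcal C\nu\circ\psi)\|_{H^{1/2}}\le C\|\nu\|$. Consequently $T\nu\in N^+$, and $T\nu\to0$ in measure on $\mathbb T$ as $\|\nu\|\to0$.*

*Proof.* First let $\nu$ be finitely supported. For $\zeta\in S$, the function $1/(\psi-\zeta)$ is univalent in $\mathbb D$, so it lies in $N^+$. Hence $\Theta\cdot(\mathcal C\nu\circ\psi)\in N^+$. By (F4) and (F5),
$$
\int_{\mathbb T}|\Theta\cdot(\mathcal C\nu\circ\psi)|^{1/2}dm\le\frac1\pi\int_\Gamma|\mathcal C\nu|^{1/2}d\mathcal H^1\le C\|\nu\|^{1/2}.
$$
A general $\nu$ is a weak-\* limit of finitely supported measures of no larger norm, and the bound passes to locally uniform limits. The consequences follow because $\Theta$ is outer and $u^2\psi'\in H^1$. ∎

The next proposition is the main step.

**Proposition 7.** *Let $f_n$ be polynomials that tend weakly to $0$ in $L^2(\mu)$. Suppose that*
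$$
f_n\,\mathcal C(\overline{f_n}\mu)=\mathcal C(|f_n|^2\mu)+b_n
$$
*with constants $b_n$. Then $(b_n)$ is bounded. If moreover $|f_n|^2\mu\to\nu$ weak-\* and $b_n\to b$, then $h=T\nu-b\,u\psi'$ is nonnegative and integrable on $\mathbb T$.*

*Proof.* **Step 1: boundedness.** Put
$$
h_n=(f_n\circ\psi)\,T(\overline{f_n}\mu)=T(|f_n|^2\mu)-b_n\,u\psi',\qquad W=2\pi|\psi'|\,(\mu'\circ\psi).
$$
By hypothesis and (F4), $0<W<\infty$ almost everywhere on $\mathbb T$. The $f_n$ are bounded in $L^2(\mu)$, so by (F4) the functions $\beta_n=W|f_n\circ\psi|^2$ are bounded in $L^1(\mathbb T)$.

Hence $f_n\circ\psi$ is bounded in measure, meaning that $\sup_nm\{|f_n\circ\psi|>t\}\to0$ as $t\to\infty$. By Lemma 6, so are $T(\overline{f_n}\mu)$ and $T(|f_n|^2\mu)$. Therefore $(b_n)$ is bounded.

Now assume the convergence in the statement. By (F8), pass to a subsequence such that $\beta_n\mathbf 1_{\mathbb T\setminus Z_n}$ is uniformly integrable and tends weakly to some $\beta\in L^1$. We shall prove that $0\le h\le\beta$.

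**Step 2: flat sets.** Identify $e^{it}$ with $t\in(0,2\pi)$, and fix a small $\varepsilon>0$. Call a compact set $E$ *flat* if $W$ and $1/W$ are bounded on $E$, and $\psi(e^{it})=\eta(t)$ on $E$ for some $\eta$ as in (F6). Compact subsets of flat sets are flat.

Countably many flat sets cover almost all of $\mathbb T$. Indeed, by (F4), for almost every $t$ there are $j\in\mathbb N$ and a nonzero $c\in\mathbb Q+i\mathbb Q$ such that $1/j\le W(t)\le j$ and
$$
|\psi(e^{is})-\psi(e^{it})-c(s-t)|\le\varepsilon|c|\,|s-t|\qquad\text{for }|s-t|<1/j .
$$
For fixed $j$ and $c$, exhaust the set of such $t$, up to a null set, by compact sets of diameter less than $1/j$. On each of them $\psi(e^{it})/c-t$ is $\varepsilon$-Lipschitz, and it extends to $\mathbb R$ with the same constant.

**Step 3: localization.** Fix a flat set $E$. Put
$$
\phi_n=W\,\overline{f_n\circ\psi}\;\mathbf 1_{E\setminus Z_n},\qquad \mu_1=\mu-\mu'\mathcal H^1|_{\psi(E)} .
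$$
Since $\psi$ is injective on $E$,
$$
\overline{f_n}\mu=\psi_*(\phi_nm)+\psi_*\big(W\,\overline{f_n\circ\psi}\;\mathbf 1_{E\cap Z_n}m\big)+\overline{f_n}\mu_1 .
$$
We apply $T$ to each term.

For almost every $t\in E$ we have $\eta'(t)=ie^{it}\psi'(e^{it})$ and
$$
\psi(re^{it})=\eta(t)+i(1-r)\eta'(t)+o(1-r).
$$
So the transform of the first term equals $\Pi_\eta\phi_n$ almost everywhere on $E$.

The second term has norm $O(m(Z_n)^{1/2})$ by Cauchy–Schwarz. By Lemma 6, its transform tends to $0$ in measure.

For the third term, note that $0\le\mu_1\le\mu$ and $\mu_1\perp\mathcal H^1|_{\psi(E)}$. Given $\delta>0$, choose a compact set $Y\subset S$ with $\mathcal H^1(Y\cap\psi(E))=0$ and $\mu_1(S\setminus Y)<\delta^2$. For almost every $\xi\in E$ we have $\psi(\xi)\notin Y$. At these points $T(\overline{f_n}\mu_1|_Y)(\xi)\to0$, because $f_n\to0$ weakly. The remaining measure $\overline{f_n}\mu_1|_{S\setminus Y}$ has norm at most $C\delta$. Since $\delta$ is arbitrary, Lemma 6 shows that $T(\overline{f_n}\mu_1)\to0$ in measure on $E$.

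Multiplying by $f_n\circ\psi$, which is bounded in measure, we obtain
$$
h_n-J_n\to0\ \text{ in measure on }E,\qquad\text{where } J_n=W^{-1}\,\overline{\phi_n}\;\Pi_\eta\phi_n . \tag{8}
$$

**Step 4: identification of the limit.** The functions $|\phi_n|^2=W\beta_n\mathbf 1_{E\setminus Z_n}$ are uniformly integrable, and $\Pi_\eta\phi_n$ is bounded in $L^2$. So $J_n$ is uniformly integrable on $E$. Along a further subsequence, $J_n\to J$ weakly in $L^1(E)$, and the convergence in (8) holds almost everywhere.

By Mazur's lemma, suitable convex combinations of $\{J_j:j\ge n\}$ converge to $J$ in $L^1(E)$. The same combinations $\tilde h_n$ of the $h_j$ converge to $J$ in measure on $E$. They have the form
$$
\tilde h_n=-u\psi'\,(\mathcal C\tilde\nu_n\circ\psi+\tilde b_n),
$$
where the $\tilde\nu_n$ are bounded, $\tilde\nu_n\to\nu$ weak-\*, and $\tilde b_n\to b$. By Lemma 6, we may apply (F7) to $\Theta\cdot(\mathcal C\tilde\nu_n\circ\psi+\tilde b_n)$. This gives $h=J$ almost everywhere on $E$.

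**Step 5: positivity.** By Step 4 and the choice of $\beta$,
$$
\int_EWh\,dm=\lim\frac1{2\pi}\langle\Pi_\eta\phi_n,\phi_n\rangle_{L^2(\mathbb R)},\qquad
\int_EW\beta\,dm=\lim\frac1{2\pi}\|\phi_n\|^2_{L^2(\mathbb R)} .
$$
Since $0\le\Pi\le I$, (F6) shows that $\int_EWh\,dm$ lies within $C_0\varepsilon\int_EW\beta\,dm$ of the interval $[0,\int_EW\beta\,dm]$.

The functions $h$ and $\beta$ do not depend on $E$ or $\varepsilon$. So the same statement holds for the intersection of $E$ with any closed interval. By Lebesgue differentiation, $\operatorname{dist}(h,[0,\beta])\le C_0\varepsilon\beta$ almost everywhere on $E$, and hence on $\mathbb T$ by Step 2. Let $\varepsilon\to0$. ∎

*Proof of Theorem B.* For $\alpha_0,\alpha_1\in\mathbb C$, put $f_n=\alpha_0p_n+\alpha_1p_{n+1}$. These polynomials tend weakly to $0$. By (4), they satisfy the hypothesis of Proposition 7 with $b_n=\alpha_1\overline{\alpha_0}/a_n$. In particular, $\inf a_n>0$.

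Every subsequence has a further subsequence along which $a_n\to a>0$ and the measures $\nu_{n,0}$, $\nu_{n+1,0}$, $\nu_{n,1}$ converge weak-\*. Along it, by (4), the limits
$$
H_{jk}=\lim\ -u\psi'\cdot\big((p_{n+j}\,q_{n+k})\circ\psi\big),\qquad j,k\in\{0,1\},
$$
exist. By Lemma 6, $uH_{jk}\in N^+$. By (4) and (5),
$$
H_{11}=1+O(u),\qquad H_{01}=au+O(u^2),\qquad H_{10}=\frac1{au}+O(1).
$$

Proposition 7 says that $\sum_{j,k}\alpha_j\overline{\alpha_k}H_{jk}$ is real and integrable on $\mathbb T$. Take $(\alpha_0,\alpha_1)=(1,0),(0,1),(1,1),(1,i)$. It follows that each $H_{jk}$ is integrable, so $uH_{jk}\in H^1$. It also follows that, on $\mathbb T$, $H_{11}$ is real and $H_{01}=\overline{H_{10}}$.

A real $H^1$ function is constant, so $H_{11}=1$. The Fourier spectrum of $H_{01}$ lies in $[1,\infty)$, and that of $\overline{H_{10}}$ lies in $(-\infty,1]$. Hence $H_{01}=au=u/a$, which gives $a=1$ and $H_{01}=u$.

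These limits do not depend on the subsequence. So $T\nu_{n+1,0}\to1$ and $T\nu_{n,1}\to u$ along the full sequence. Now (5) gives (R), and Proposition 1 gives (C) and (O). ∎
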